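\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Stably embeddable 3-manifolds that do not embed in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed 3-manifold $M$ such that $M\#(S^1\times S^2)$ embeds smoothly in $S^4$, but $M$ has no locally flat embedding in any $\Z$-homology 4-sphere. This answers a question of Freedman. More generally, the number of $S^1\times S^2$ summands needed to embed a 3-manifold in $S^4$ can be any positive integer.
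\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a closed, connected, oriented 3-manifold $M$, let $M^{(s)}$ denote the connected sum of $M$ with $s$ copies of $S^1\times S^2$. We say that $M$ \emph{stably embeds} in $S^4$ if $M^{(s)}$ embeds smoothly in $S^4$ for some $s\geq 0$.

Determining which 3-manifolds embed in $S^4$ is an old problem \cite[Problem 3.20]{Kirby}. The first obstruction is due to Hantzsche.

\begin{theorem}[\cite{Hantzsche}]\label{thm:hantzsche}
If $M$ embeds in $S^4$, then the torsion subgroup of $H_1(M)$ has the form $A\oplus A$.
\end{theorem}

\noindent Further obstructions come from linking forms \cite{KK}, signatures of covers \cite{GL,CH} and gauge theory \cite{Donald,IM}. The category matters, as does the choice between $S^4$ and a homology 4-sphere. Every homology 3-sphere has a locally flat embedding in $S^4$ \cite{Freedman}, while some embed smoothly in a homology 4-sphere but in no homotopy 4-sphere \cite{McDonald}. We refer to \cite{BB,Hillman} for surveys.

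If $M$ embeds in $S^4$, then so does $M^{(1)}$, by adding a tube. Budney and Burton record the converse as a question of Freedman. To our knowledge, it has remained open.

\begin{question}[Freedman, {\cite[Section 8]{BB}}]\label{q:freedman}
If $M\#(S^1\times S^2)$ embeds smoothly in $S^4$, does $M$?
\end{question}

There is reason to expect a positive answer. Theorem~\ref{thm:hantzsche} cannot distinguish $M$ from $M^{(1)}$. In fact, a manifold which stably embeds in $S^4$ embeds smoothly in a $\Z/p$-homology 4-sphere for every prime $p$; see Proposition~\ref{prop:local}. Nevertheless, the answer is negative.

\begin{restatable}{theorem}{main}\label{thm:main}
For every $k\geq 1$ there is a closed, connected, oriented 3-manifold $M_k$ such that $M_k^{(k)}$ embeds smoothly in $S^4$, while for $0\leq s<k$ the manifold $M_k^{(s)}$ has no locally flat embedding in any topological $\Z$-homology 4-sphere.
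\end{restatable}

\noindent The case $k=1$ answers Question~\ref{q:freedman} and also its locally flat analogue. The examples can be taken to be hyperbolic; see Corollary~\ref{cor:hyperbolic}.

Our strategy adapts the one Miller and Stees \cite{MS} use to find non-concordant 2-links in $S^2\times S^2$. They build their examples in a spun 4-manifold, where the fundamental group leaves a trace in lower central quotients. They then kill that group by surgery on a circle, at the cost of one additional 2-sphere. For us, the additional 2-sphere is the one in the $S^1\times S^2$ summand. We first embed $M_1$ in a 4-manifold in which a certain loop $u\subset M_1$ is a cube on one side and a square on the other. We then use lower central quotients to show that \emph{every} embedding of $M_1$ must have similar roots. An embedding in a homology sphere has too little first homology to hold both.

Section~\ref{sec:background} collects background on embeddings, signatures and lower central quotients. In Section~\ref{sec:main} we build the ambient 4-manifold, construct $M_k$ inside it, extract the roots, and prove Theorem~\ref{thm:main}.

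\subsection*{Notation}

We write $\nu A$ for a tubular neighborhood of a submanifold $A$, and $E_J$ for the exterior of a knot $J\subset S^3$. Homology has integer coefficients unless others are shown. We set $[g,h]=ghg^{-1}h^{-1}$ and denote the lower central series of a group $G$ by $\gamma_1G=G$, $\gamma_{d+1}G=[G,\gamma_dG]$. Corners are smoothed without comment.


\section{Background}\label{sec:background}

\subsection{Background on embeddings of 3-manifolds}\label{subsec:embeddings}

A closed, connected, locally flat 3-manifold $M$ in a $\Z$-homology 4-sphere separates it into two compact connected 4-manifolds $X$ and $Y$, which we call the \emph{sides} of the embedding. By the Mayer--Vietoris sequence, the inclusions induce isomorphisms
\begin{equation}\label{eq:MV}
H_i(M)\xrightarrow{\cong}H_i(X)\oplus H_i(Y)\qquad (i=1,2).
\end{equation}

We will use two standard ways of modifying an embedding. The first changes the ambient manifold and stabilizes the hypersurface.

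\begin{lemma}\label{lem:circles}
Let $M$ be a smooth, closed, connected, separating hypersurface in an oriented 4-manifold $Z$. Let $\mu_1,\dots,\mu_k\subset Z$ be disjoint circles, each meeting $M$ transversely in two points. Then any manifold obtained from $Z$ by surgery on these circles contains a smooth copy of $M^{(k)}$.
\end{lemma}

\begin{proof}
Choose $\nu\mu_i=S^1\times B^3$ so that it meets $M$ in $\{p,q\}\times B^3$. After replacing $\nu\mu_i$ by $D^2\times S^2$, replace these two balls by $I\times S^2$, where $I\subset D^2$ is the chord from $p$ to $q$. The new hypersurface still separates, so it is orientable, and each such replacement adds an $S^1\times S^2$ summand.
\end{proof}

The second changes the hypersurface and preserves the ambient manifold.

\begin{definition}\label{def:infection}
Let $\eta$ be a framed knot in an oriented 3-manifold $M$, and let $J\subset S^3$ be a knot. The \emph{infection} of $M$ along $\eta$ by $J$ is the oriented manifold
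\[M'=(M\setminus\interior\nu\eta)\cup E_J,\]
where the meridian of $J$ is glued to the framing curve of $\eta$ and the 0-framed longitude of $J$ is glued to the meridian of $\eta$.
\end{definition}

Collapsing $E_J$ onto a solid torus gives a homology equivalence $q:M'\to M$. The map $q_*$ on fundamental groups is onto, and its kernel is normally generated by the commutator subgroup of $\pi_1(E_J)$. A nilpotent quotient of a knot group is cyclic. Hence every homomorphism from $\pi_1(M')$ to a nilpotent group factors uniquely through $q_*$.

The following is a form of the satellite construction for 2-knots; compare \cite[Chapter 2]{Hillman}.

\begin{lemma}\label{lem:spheres}
Let $M$ be a smooth separating hypersurface in an oriented 4-manifold $Z$. Let $R\subset Z$ be a smooth 2-sphere with trivial normal bundle which meets $M$ transversely in one or two circles, and let $J\subset S^3$ be a knot. Then $M$ can be altered inside $\nu R$ to a smooth hypersurface $M'\subset Z$ which is obtained from $M$ by infection along the circles, suitably framed. Each circle is infected by $J$ or by its mirror image. If there are two circles, then one is infected by $J$ and the other by its mirror image.
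\end{lemma}

\begin{proof}
Identify $\nu R$ with $S^2\times D^2$ so that $M\cap\nu R=\Lambda\times D^2$, where $\Lambda$ consists of one or two circles of latitude. Let $S^3\times[-1,1]$ be a neighborhood of the equator of $S^4$, and put
\[Q_J=S^4\setminus\interior(\nu J\times[-1,1]).\]
The 0-framing of $J$ identifies $\partial Q_J$ with $S^2\times S^1$. For the unknot $O$ we have $Q_O=S^2\times D^2$, and the slices $E_O\times\{t\}$ are products of circles of latitude with $D^2$. Crossing changes are realized by isotopy in $S^4$, and they change the framing by even integers. Since $\pi_1(SO(3))=\Z/2$, the framed circles $J$ and $O$ are isotopic in $S^4$. Thus $Q_J\cong Q_O$ rel boundary.

We may therefore replace $\nu R=Q_O$ by $Q_J$ without changing $Z$, and replace each slice $E_O\times\{t\}\subset M$ by $E_J\times\{t\}$. If there are two slices, then the region between them lies on one side of $M$, so they inherit opposite orientations.
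\end{proof}


\subsection{Background on signatures and lower central quotients}\label{subsec:invariants}

To a closed oriented 3-manifold $M$ and a homomorphism $\phi:\pi_1(M)\to\Gamma$ one associates the von Neumann invariant $\rho(M,\phi)\in\R$, which changes sign with the orientation of $M$. If $M$ bounds a compact oriented topological 4-manifold $W$ over $\Gamma$, then $\rho(M,\phi)$ is the difference between the $L^2$-signature and the ordinary signature of $W$ \cite{COT03}. For a knot $J\subset S^3$, let $\rho_0(J)$ be the average of its Levine--Tristram signature function. This number is additive under connected sum, changes sign under mirror image, and equals $\pm 4/3$ for a trefoil.

\begin{theorem}[\cite{Cha08,COT04,CHL}]\label{thm:rho}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group, and let $\phi:\pi_1(M)\to\Gamma$ be a homomorphism.
\begin{enumerate}[label=(\arabic*)]
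\item If $M=\partial W$ for a compact oriented topological 4-manifold $W$, and $\phi$ extends over $\pi_1(W)$, then $|\rho(M,\phi)|\leq 2b_2(W)$.
\item If $M'$ is the infection of $M$ along $\eta$ by $J$, then $\rho(M',\phi q_*)-\rho(M,\phi)$ equals $\rho_0(J)$ when $\phi(\eta)\neq1$, and equals $0$ when $\phi(\eta)=1$.
\end{enumerate}
\end{theorem}

Both parts hold more generally for poly-(torsion-free-abelian) groups. Part (1) is from \cite{Cha08}. Part (2) is usually stated for 0-surgeries on links \cite[Lemma 2.3]{CHL}, but its proof applies to any $M$. Namely, glue $M\times I$ to $S^3_0(J)\times I$ by identifying $\nu\eta$ with the surgery solid torus. This gives a cobordism over $\Gamma$ from $M\sqcup S^3_0(J)$ to $M'$. Its second homology, with coefficients in $\Q$ or in the Ore field of $\Z\Gamma$, comes from the boundary, so both of its signatures vanish.

As in \cite{MS}, we control lower central quotients through $H_1$ and $H_2$, following Stallings and Dwyer \cite{Stallings,Dwyer}.

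\begin{lemma}\label{lem:free}
Let $M$ be obtained from a connected sum of copies of $S^1\times S^2$ by infections along disjoint knots. Let $W$ be a side of a locally flat embedding of $M$ in a $\Z$-homology 4-sphere, and put $G=\pi_1(W)$. Then $H_1(W)$ is free abelian, and each $G/\gamma_dG$ is a free nilpotent group.
\end{lemma}

\begin{proof}
By \eqref{eq:MV}, $H_1(W)$ is a summand of the free abelian group $H_1(M)$. Choose a free group $\Phi$ and a homomorphism $\Phi\to G$ inducing an isomorphism on $H_1$. For $d\geq2$, Stallings' exact sequence reads
\[H_2(G)\to H_2(G/\gamma_dG)\to\gamma_dG/\gamma_{d+1}G\to0.\]
The composite $H_2(M)\to H_2(W)\to H_2(G)$ is onto, by \eqref{eq:MV} and Hopf's theorem. The homomorphism $\pi_1(M)\to G/\gamma_dG$ factors through the fundamental group of the connected sum, which is free. So the first map in the sequence is zero, and $H_2(G/\gamma_dG)\cong\gamma_dG/\gamma_{d+1}G$. The same holds for $\Phi$. By naturality and induction on $d$, the maps $\Phi/\gamma_d\Phi\to G/\gamma_dG$ are isomorphisms.
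\end{proof}

In this situation the groups $L_d=\gamma_dG/\gamma_{d+1}G$ form the free Lie ring on $L_1=H_1(W)$. In particular, $L_2=\Lambda^2L_1$. We will use the fact that two homogeneous elements of a free Lie algebra over $\Q$ commute only if they are linearly dependent \cite[Chapter 5]{MKS}.


\section{Stably embeddable 3-manifolds that do not embed}\label{sec:main}

In Section~\ref{subsec:ambient} we construct a 4-manifold $Z$, which becomes $S^4$ after surgery on one circle, together with a hypersurface $M_0\cong\#^{11}S^1\times S^2$. A loop $u\subset M_0$ has a cube root $x$ on one side of $M_0$ and a square root $y$ on the other. In Section~\ref{subsec:manifolds} we infect $M_0$ along pairs of curves which are conjugate by $x$ or by $y$. In Section~\ref{subsec:roots} we show that any embedding of the resulting manifold remembers these roots in homology. Section~\ref{subsec:proof} finishes with a count of Betti numbers. The roots play a role similar to that of complexity in rational knot concordance \cite{CO,Cha07}.


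\subsection{A 4-manifold with two roots}\label{subsec:ambient}

Let $P$ be a disk with three holes. Its fundamental group is free on $x,a,a'$, where $x$ is a boundary circle containing the basepoint. Choose a based smooth map $f:P\to\R/\Z$ inducing $x\mapsto1$ and $a,a'\mapsto0$. For $n\in\{2,3\}$, consider the $n$-fold cyclic cover
\[P_n=\{(p,t)\in P\times\R/\Z\mid nt=f(p)\}.\]
Put $u=x^n$, and put $a_i=x^iax^{-i}$ and $a_i'=x^ia'x^{-i}$ for $i\in\Z$. Then $\pi_1(P_n)$ is free on $u$ and the $a_i,a_i'$ with $0\leq i<n$. The deck transformation $\sigma(p,t)=(p,t+1/n)$ acts on free homotopy classes through conjugation by $x$. We denote this automorphism of $\pi_1(P_n)$ by $\sigma$ as well, so that
\[\sigma(u)=u,\qquad\sigma(a_i)=a_{i+1},\qquad\sigma(a_i')=a_{i+1}',\qquad a_n=ua_0u^{-1},\qquad a_n'=ua_0'u^{-1}.\]
Define
\[g=a_0^{-n}a_1\cdots a_{n-1},\qquad g'=(a_0')^{-n}a_1'\cdots a_{n-1}',\qquad c_n=[g,\sigma^{-1}(g')].\]
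The word $g$ has exponent sum $-1$, and its homology class is $a_0+\dots+a_{n-1}-(n+1)a_0$. The same holds for $g'$ with the $a_i'$. In particular,
\begin{equation}\label{eq:congruence}
\sigma^{-1}(g')\equiv g'\pmod{n+1}\qquad\text{in }H_1(P_n).
\end{equation}

When both values of $n$ are in use, we keep these letters for $n=3$ and write $y,b,b',b_i,b_i',h,h'$ in place of $x,a,a',a_i,a_i',g,g'$ for $n=2$. Glue $P_3$ to $P_2$ along the boundary circles $u$, matching basepoints and the orientations of these circles, to form an orientable surface $\Sigma$. Its fundamental group is free of rank $1+6+4=11$. Let $\delta=1/10$ and $D=[-\delta,\delta]^2$, and put
\[V=\Sigma\times D,\qquad M_0=\partial V\cong\#^{11}S^1\times S^2.\]

Regard $\R/\Z\times[-1,1]$ as an annulus in $S^2$. The formula
\begin{equation}\label{eq:embedding}
\big((p,t),r,s\big)\mapsto(p,t+r,s)
\end{equation}
embeds $P_n\times D$ in $P\times S^2\subset\partial(P\times B^3)$. Use these embeddings to form the orientable 5-manifold
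\[\Omega=(P\times B^3)\cup_{P_3\times D\times\{0\}}\big(V\times[0,1]\big)\cup_{P_2\times D\times\{1\}}(P\times B^3).\]
We identify $M_0$ with $\partial V\times\{1/2\}$, which separates $\partial\Omega$.

Next consider the four disjoint open subsets
\[U_n^\pm=\interior P_n\times\{\pm\delta\}\times(-\delta,\delta)\subset M_0,\]
and the diffeomorphisms $\tau:U_n^+\to U_n^-$ given by $\tau(\xi,\delta,s)=(\sigma\xi,-\delta,s)$. Formula \eqref{eq:embedding} also embeds
\[\interior P_n\times[\delta,\tfrac1n-\delta]\times(-\delta,\delta)\]
in $P\times S^2$, where it fills the gap between consecutive sheets of $P_n\times D$. Extend this region along $\partial V\times[0,1]$ until it reaches $M_0$. We obtain a product region
\[C_n\cong U_n^+\times[0,1]\subset\partial\Omega\]
which meets $M_0$ exactly in its ends $U_n^+$ and $U_n^-$. The product structure identifies the ends by $\tau$. The regions $C_3$ and $C_2$ lie on opposite sides of $M_0$.

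Choose an embedded once-punctured torus $T_n\subset U_n^+$ containing simple closed curves $\alpha_n$ and $\beta_n$ which meet once and represent $g$ and $\sigma^{-1}(g')$. Such a surface is obtained by thickening an embedded wedge of two circles. With a suitable orientation, $\partial T_n$ represents $c_n$. Put
\[\kappa=\alpha_3,\qquad\kappa'=\tau(\beta_3),\qquad\lambda=\alpha_2,\qquad\lambda'=\tau(\beta_2).\]
These are disjoint knots in $M_0$, framed by the surfaces $T_n$ and $\tau(T_n)$. They represent $g,g',h,h'$, respectively.

Attach four 2-handles to $\Omega$ along $\kappa\times\{3/4\}$, $\kappa'\times\{3/4\}$, $\lambda\times\{1/4\}$ and $\lambda'\times\{1/4\}$, using the framings of the knots together with the interval direction. Let $Z$ be the boundary of the result. The hypersurface $M_0$ separates $Z$ into a side $X_0\supset C_3$ and a side $Y_0\supset C_2$.

\begin{proposition}\label{prop:ambient}
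The pair $(Z,M_0)$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The framed knots $\lambda,\lambda'$ bound disjoint framed disks in $X_0\setminus C_3$. The framed knots $\kappa,\kappa'$ bound disjoint framed disks in $Y_0\setminus C_2$.
\item There is a circle $\mu\subset Z$, meeting $M_0$ transversely in two points, such that surgery on $\mu$ with either framing gives the standard smooth $S^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), follow each knot along $\partial V\times[0,1]$ to the corresponding surgery, and cap it off there with a disk $D^2\times\{\ast\}\subset D^2\times S^2$. The disks for $\lambda,\lambda'$ miss $C_3$ because these knots lie in $U_2^\pm$. The other case is symmetric.

For (2), note that $P_n\times D$ is a neighborhood of a graph, so removing it from $\partial(P\times B^3)$ does not change the fundamental group. Hence $x$ and $y$ are represented by loops in $X_0$ and $Y_0$, based at a common point of $M_0$. A perturbation of their concatenation is a circle $\mu$ which represents $xy^{-1}$ and meets $M_0$ twice. Attach a fifth 2-handle along $\mu$, and call the resulting 5-manifold $\Omega'$.

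Gluing two 5-manifolds along a 4-dimensional handlebody with one 0-handle and $r$ 1-handles amounts to attaching one 1-handle and $r$ 2-handles. So $\Omega'$ has a handle decomposition with one 0-handle and otherwise only 1- and 2-handles. The generators of the associated presentation are $x,a,a',y,b,b'$ and the eleven generators of $\pi_1(\Sigma)$. Its relations are
\begin{gather*}
u=x^3,\quad a_i=x^iax^{-i},\quad a_i'=x^ia'x^{-i}\qquad(0\leq i<3),\\
u=y^2,\quad b_i=y^iby^{-i},\quad b_i'=y^ib'y^{-i}\qquad(0\leq i<2),\\
g=g'=h=h'=1,\qquad x=y.
\end{gather*}
Homotopic circles in a 4-manifold are isotopic. Thus a 2-handle whose attaching word contains a generator exactly once cancels the corresponding 1-handle, whatever its framing, and the effect on the other words is substitution \cite{AC}. First cancel the eleven generators of $\pi_1(\Sigma)$, which leaves the relation $x^3=y^2$ and the five relations in the last line. Cancel $y$ using $x=y$. The relation $x^3=y^2$ becomes $x=1$, and we use it to cancel $x$. The words $g,g',h,h'$ now reduce to $a^{-1},(a')^{-1},b^{-1},(b')^{-1}$, so the remaining handles cancel. Therefore $\Omega'\cong B^5$.
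\end{proof}


\subsection{The manifolds $M_k$}\label{subsec:manifolds}

For $n\in\{2,3\}$, put $z_i=a_{i+1}a_i^{-1}$, and define finite subsets of $\pi_1(P_n)$ by
\begin{align*}
\mathcal V_n&=\big\{\,a_i,\ \ a_j',\ \ a_ia_j',\ \ z_i,\ \ z_i[u,a_0']\ \big|\ 0\leq i,j<n\,\big\},\\
\mathcal W_n&=\{c_n\}\cup\big\{[c_n,v]\ \big|\ v\in\mathcal V_n\big\}.
\end{align*}

Fix $k\geq1$. Let $(Z_k,N_k)$ be the connected sum of $k$ copies of the pair $(Z,M_0)$, formed away from all the objects above and so that the copies of $X_0$ are joined together. Then $N_k\cong\#^{11k}S^1\times S^2$. The manifold $Z_k$ contains copies $\mu_1,\dots,\mu_k$ of $\mu$, and surgery on them gives $S^4$. In $\pi_1(N_k)$, let $\mathcal G$ be the set of the $2k$ copies of $g$ and $g'$, and let $\mathcal H$ be the set of the $2k$ copies of $h$ and $h'$.

\begin{proposition}\label{prop:spheres}
There are pairwise disjoint smooth 2-spheres $R_1,\dots,R_m$ in $Z_k\setminus\bigcup_i\mu_i$, transverse to $N_k$, consisting of the following.
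\begin{enumerate}[label=(\arabic*)]
\item For each of the $k$ summands, each $n\in\{2,3\}$ and each $w\in\mathcal W_n$, one sphere meeting $N_k$ in two circles, which are freely homotopic to $w$ and $\sigma(w)$.
\item For each element of $\mathcal G$ and each element of $\mathcal H$, one sphere meeting $N_k$ in a single circle, which is freely homotopic to a commutator of conjugates of these two elements.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (1), in one summand and with $n=3$. For $w=c_3$, let $S_w$ be a parallel copy of $T_3$. For $w=[c_3,v]=c_3\cdot vc_3^{-1}v^{-1}$, let $S_w$ be the union of two oppositely oriented parallel copies of $T_3$ and a band in $U_3^+$, chosen so that $\partial S_w$ represents $w$. We use different parallel copies for different $w$. All these surfaces are neighborhoods of graphs, so the bands can be chosen to make the $S_w$ pairwise disjoint.

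Cut $S_w$ along its copies of $\alpha_3=\kappa$, and cap off the new boundary circles with parallel copies of the disk bounded by $\kappa$. This is possible because the disk is framed. The result is a disk in $Y_0$ bounded by $\partial S_w$. In the same way, cut $\tau(S_w)$ along its copies of $\tau(\beta_3)=\kappa'$, and cap off to obtain a disk in $Y_0$ bounded by $\tau(\partial S_w)$. Push the interiors of these disks slightly into $Y_0$. Together with the annulus $\partial S_w\times[0,1]\subset C_3$, they form a sphere meeting $M_0$ in $\partial S_w\cup\tau(\partial S_w)$. These two circles represent $w$ and $\sigma(w)$. For $n=2$, do the same with the sides exchanged. By Proposition~\ref{prop:ambient}(1), all the spheres are disjoint.

For (2), take an unused parallel copy $\kappa_*$ of the knot representing the given element of $\mathcal G$, and an unused parallel copy $\lambda_*$ of the knot representing the given element of $\mathcal H$. Join them by an arc in $N_k$, and let $H$ be a thin handlebody neighborhood of the resulting graph. We may assume that these handlebodies are disjoint from each other and from all surfaces and parallel copies used so far. Contracting the arc turns the graph into a wedge of two circles, which we thicken to a once-punctured torus $S\subset H$. We twist its two bands so that their cores, with the surface framings, are isotopic in $H$ to the framed knots $\kappa_*$ and $\lambda_*$.

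Cut $S$ along the first core. Carry the two new boundary circles to parallel copies of $\kappa_*$ by an isotopy in $H$, traced out in a thin collar on the side of the copies of $Y_0$, and cap them off with parallel disks. This gives a disk bounded by $\partial S$. Using the second core and $\lambda_*$ gives a disk on the other side. After pushing in their interiors, the two disks form the required sphere. The earlier spheres avoid the collars of $H$, and we use new parallel disks each time, so all spheres are disjoint.

Finally, the circles $\mu_i$ miss the spheres by general position.
\end{proof}

The spheres $R_j$ survive the surgery from $Z_k$ to $S^4$, so their normal bundles are trivial. Let $J_j$ be the connected sum of $12k\cdot2^j$ right-handed trefoils.

\begin{definition}\label{def:Mk}
Let $M_k\subset Z_k$ be the hypersurface obtained from $N_k$ by applying Lemma~\ref{lem:spheres} to the sphere $R_j$ and the knot $J_j$, for each $1\leq j\leq m$.
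\end{definition}

The modification takes place away from the $\mu_i$, so each $\mu_i$ meets $M_k$ in two points. Lemma~\ref{lem:circles} now gives the first half of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:embeds}
The manifold $M_k^{(k)}$ embeds smoothly in $S^4$.\qed
\end{proposition}


\subsection{Roots in lower central quotients}\label{subsec:roots}

Throughout this section we fix $0\leq s<k$ and a locally flat embedding of $M=M_k^{(s)}$ in a $\Z$-homology 4-sphere. The manifold $M$ is obtained from $N_k^{(s)}$ by infections. Let $F=\pi_1(N_k^{(s)})$, a free group of rank $11k+s$, and identify $H_1(M)$ with $H_1(F)$.

Let $W$ be either side of the embedding, and put $G=\pi_1(W)$. By Section~\ref{subsec:embeddings}, the inclusion of $M$ induces a homomorphism
\[\psi:F\to G/\gamma_5G.\]
Its target is free nilpotent by Lemma~\ref{lem:free}. For $d\leq4$, we say that $w\in F$ has \emph{weight at least $d$} if $\psi(w)\in\gamma_dG/\gamma_5G$. We then write $\ol w$ for its class in $L_d$. The value of $d$ will be clear from the context.

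\begin{lemma}\label{lem:signature}
The following hold on each side $W$.
\begin{enumerate}[label=(\arabic*)]
\item The class in $L_1$ of any element of $\mathcal G$ and that of any element of $\mathcal H$ are linearly dependent.
\item Let $w$ belong to a copy of $\mathcal W_n$, and suppose that $w$ and $\sigma(w)$ have weight at least $d$, where $d\leq4$. Then $\ol w$ and $\ol{\sigma(w)}$ span the same subspace of $L_d\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a torsion-free quotient of $G/\gamma_5G$. Write $\phi$ for the induced homomorphisms from $F$ and from $\pi_1(M)$ to $\Gamma$. By \eqref{eq:MV} and Theorem~\ref{thm:rho}(1),
\[|\rho(M,\phi)|\leq2b_2(W)\leq2(11k+s)<24k.\]
The manifold $N_k^{(s)}$ bounds a 1-handlebody with the same fundamental group, so $\rho(N_k^{(s)},\phi)=0$ by Theorem~\ref{thm:rho}(1). Applying Theorem~\ref{thm:rho}(2) to each infection gives
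\[\rho(M,\phi)=\sum_{j=1}^m\varepsilon_j\cdot\tfrac43\cdot12k\cdot2^j,\qquad\varepsilon_j\in\{-1,0,1\}.\]
If $R_j$ meets $N_k$ in one circle, then $\varepsilon_j=0$ exactly when $\phi$ kills that circle. If it meets $N_k$ in two circles, then these are infected by mirror images. In that case $\varepsilon_j=0$ exactly when $\phi$ kills both circles or neither.

If some $\varepsilon_j$ were nonzero, then $|\sum_j\varepsilon_j2^j|\geq2$, and so $|\rho(M,\phi)|\geq32k$. Hence all $\varepsilon_j$ vanish.

Taking $\Gamma=G/\gamma_3G$, we see that the commutators in Proposition~\ref{prop:spheres}(2) vanish in $L_2=\Lambda^2L_1$. This proves (1). For (2), let $\Gamma$ be the quotient of $G/\gamma_{d+1}G$ by the central subgroup $L_d\cap\Q\ol w$. This group is torsion-free and $\phi(w)=1$, so $\phi(\sigma(w))=1$. Thus $\ol{\sigma(w)}\in\Q\ol w$. The reverse inclusion follows in the same way.
\end{proof}

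The first part of the lemma tells the two sides apart.

\begin{lemma}\label{lem:sides}
The sides can be labeled $X$ and $Y$ so that $\mathcal H$ maps to zero in $H_1(X)$ and $\mathcal G$ maps to zero in $H_1(Y)$. Moreover, $\mathcal G$ maps to part of a basis of $H_1(X)$, and $\mathcal H$ maps to part of a basis of $H_1(Y)$.
\end{lemma}

\begin{proof}
The $4k$ elements of $\mathcal G\cup\mathcal H$ form part of a basis of $H_1(M)$. For a side $W$, let $A_W$ and $B_W$ be the spans of $\mathcal G$ and $\mathcal H$ in $H_1(W;\Q)$. Lemma~\ref{lem:signature}(1) gives $A_W\wedge B_W=0$. So either $A_W=0$, or $B_W=0$, or $A_W+B_W$ is a line. In every case $\dim(A_W+B_W)\leq2k$.

By \eqref{eq:MV}, the sum of these dimensions over the two sides is at least $4k$, so both equal $2k$. As $2k>1$, one of $A_W$ and $B_W$ vanishes on each side. Neither can vanish on both sides, again by \eqref{eq:MV}. This gives the labeling. The span of $\mathcal G$ is then a direct summand of $H_1(M)$ contained in the summand $H_1(X)$, so it is a direct summand of $H_1(X)$. The same applies to $\mathcal H$.
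\end{proof}

The second part of Lemma~\ref{lem:signature} produces the roots. The argument rests on the smallness of centralizers in free nilpotent groups, which is also what lets Miller and Stees recover longitudes after spinning \cite{MS}. In the statement, the letters refer to one copy of $P_n$, for either value of $n$.

\begin{proposition}\label{prop:root}
Suppose that $\ol g$ and $\ol{g'}$ form part of a basis of $H_1(W)$. Then $\ol{a_i}=-\ol g$ and $\ol{a_i'}=-\ol{g'}$ for all $i$, and
\[\ol u\in\Z\ol g+\Z\ol{g'}+nH_1(W).\]
\end{proposition}

\begin{proof}
Write $c=c_n$. By \eqref{eq:congruence}, the classes of $g$ and $\sigma^{-1}(g')$ are independent modulo a prime dividing $n+1$. Hence they are independent over $\Q$, and $\ol c\in L_2$ is nonzero. By Lemma~\ref{lem:signature}(2), $\ol{\sigma(c)}$ is a nonzero rational multiple of $\ol c$.

Now let $v\in\mathcal V_n$, and suppose that $v$ and $\sigma(v)$ have weight at least $d$, where $d\in\{1,2\}$. Applying Lemma~\ref{lem:signature}(2) to $[c,v]$ shows that $[\ol c,\ol v]$ and $[\ol c,\ol{\sigma(v)}]$ span the same subspace of $L_{d+2}\otimes\Q$. The map $[\ol c,-]$ is injective on $L_1\otimes\Q$, and its kernel on $L_2\otimes\Q$ is $\Q\ol c$. Therefore
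\begin{equation}\label{eq:span}
\Q\ol v=\Q\ol{\sigma(v)}\quad\text{in }L_1\otimes\Q\text{ if }d=1,\qquad\text{and in }(L_2\otimes\Q)/\Q\ol c\text{ if }d=2.
\end{equation}

We first use $d=1$. Taking $v=a_i$ shows that all the $\ol{a_i}$ span the same subspace. This subspace contains $\ol g$, so it is the line $\Q\ol g$. Likewise, each $\ol{a_j'}$ spans $\Q\ol{g'}$. Write $\ol{a_{i+1}}=r_i\ol{a_i}$ and $\ol{a_{j+1}'}=r_j'\ol{a_j'}$. Since $\ol g$ and $\ol{g'}$ are independent, taking $v=a_ia_j'$ gives $r_i=r_j'$ for all $0\leq i,j<n$. So all these ratios equal one rational number $r$, and $r^n=1$ because $\ol{a_n}=\ol{a_0}$. If $r=-1$, then $n=2$ and $\ol g=-3\ol{a_0}$, which is not primitive. Hence $r=1$. As $g$ and $g'$ have exponent sum $-1$, the first assertion follows.

Put $e=\ol{a_0}$ and $e'=\ol{a_0'}$. These are part of a basis of $L_1$, and $\ol c=e\wedge e'$. In particular, $L=L_2/\Z\ol c$ is torsion-free. If $\ol u\in\Q e+\Q e'$, then $\ol u\in\Z e+\Z e'$ and we are done. Otherwise, $\ol u\wedge e$ and $\ol u\wedge e'$ are linearly independent in $L$.

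We now use $d=2$. By the first assertion, every $z_i$ has weight at least 2. Also $\sigma(z_i)=z_{i+1}$ and
\[z_{n-1}\cdots z_1z_0=a_na_0^{-1}=[u,a_0].\]
Thus $\ol{z_0}+\dots+\ol{z_{n-1}}=\ol u\wedge e$. By \eqref{eq:span} with $v=z_i$, all the $\ol{z_i}$ span the same subspace of $L\otimes\Q$, so each is a rational multiple of $\ol u\wedge e$. By \eqref{eq:span} with $v=z_i[u,a_0']$, the elements
\[\ol{z_i}+\ol u\wedge e'\qquad\text{and}\qquad\ol{z_{i+1}}+\ol u\wedge e'\]
are proportional. Since $\ol u\wedge e'$ is independent of $\ol u\wedge e$, they are equal. Therefore all the $\ol{z_i}$ agree in $L$, and
\[\ol u\wedge e=n\,\ol{z_0}\quad\text{in }L.\]
Extend $e,e'$ to a basis $e,e',e_1,e_2,\dots$ of $L_1$. The classes $e_i\wedge e$ are part of a basis of $L$, so the coefficient of each $e_i$ in $\ol u$ is divisible by $n$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

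\main*

\begin{proof}
Proposition~\ref{prop:embeds} provides the embedding of $M_k^{(k)}$. Suppose that $M=M_k^{(s)}$ has a locally flat embedding in a $\Z$-homology 4-sphere for some $s<k$. Label the sides $X$ and $Y$ as in Lemma~\ref{lem:sides}. The groups $H_1(X)$ and $H_1(Y)$ are free abelian quotients of $H_1(M)$, so we may compute their ranks modulo any prime.

We compute the rank of $H_1(X)$ modulo 3. Consider the eleven generators coming from one of the $k$ summands. By Proposition~\ref{prop:root} with $n=3$, the seven classes $u,a_i,a_i'$ span a subspace of $H_1(X;\Z/3)$ of dimension at most 2. The four classes $b_i,b_i'$ also span a subspace of dimension at most 2, since $h$ and $h'$ vanish in $H_1(X)$. Including the $s$ remaining generators of $H_1(M)$, we find
\[b_1(X)\leq4k+s.\]

We compute the rank of $H_1(Y)$ modulo 2. By Proposition~\ref{prop:root} with $n=2$, the five classes $u,b_i,b_i'$ of one summand span a subspace of $H_1(Y;\Z/2)$ of dimension at most 2. The six classes $a_i,a_i'$ span a subspace of dimension at most 4, since $g$ and $g'$ vanish in $H_1(Y)$. Hence
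\[b_1(Y)\leq6k+s.\]

By \eqref{eq:MV}, $11k+s=b_1(X)+b_1(Y)\leq10k+2s$. This contradicts $s<k$.
\end{proof}

The infection tori in $M_k$ are not an essential feature of the result.

\begin{corollary}\label{cor:hyperbolic}
The manifolds in Theorem~\ref{thm:main} can be chosen to be hyperbolic.
\end{corollary}

\begin{proof}
By a theorem of Ruberman \cite{Ruberman}, every closed oriented 3-manifold admits an invertible homology cobordism to a hyperbolic one. That is, there is a closed hyperbolic 3-manifold $M'$, smoothly embedded in $M_k\times(0,1)$, which splits $M_k\times[0,1]$ into two $\Z$-homology cobordisms.

Regard $M_k\times[0,1]$ as a thin collar in $Z_k$, so that each $\mu_i$ crosses it in two arcs. Both cobordisms are connected, and $\pi_1(M_k\times\{0\})$ surjects onto $\pi_1(M_k\times[0,1])$. So each arc is homotopic, and hence isotopic, rel endpoints to an arc meeting $M'$ once. By Lemma~\ref{lem:circles}, $(M')^{(k)}$ embeds smoothly in $S^4$.

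Conversely, $(M')^{(s)}$ is $\Z$-homology cobordant to $M_k^{(s)}$. Given a locally flat embedding of $(M')^{(s)}$ in a $\Z$-homology 4-sphere, cut along it and insert the double of this cobordism along $M_k^{(s)}$. The result is a $\Z$-homology 4-sphere containing $M_k^{(s)}$, so $s\geq k$.
\end{proof}

Our proof uses the prime 3 on one side and the prime 2 on the other. The next observation shows that no obstruction to embedding in $\Z/p$-homology spheres, for a single prime $p$, could replace it.

\begin{proposition}\label{prop:local}
If $M$ stably embeds in $S^4$, then $M$ embeds smoothly in a $\Z/p$-homology 4-sphere for every prime $p$. If $M$ is also a $\Q$-homology sphere, then it embeds smoothly in a $\Z$-homology 4-sphere.
\end{proposition}

\begin{proof}
Given an embedding $M^{(s)}\subset S^4$, surger the pair along the 2-spheres in the $s$ summands $S^1\times S^2$. This gives an embedding of $M$ in a manifold $Z'$ with the homology of $\#^sS^1\times S^3$, which $M$ separates into sides $X'$ and $Y'$. The group $H_1(Z')$ is generated by the images of $H_1(X')$ and $H_1(Y')$. So $H_1(Z';\Z/p)$ has a basis represented by circles disjoint from $M$, and surgery on these circles gives a $\Z/p$-homology sphere. If $H_1(M)$ is finite, then $H_1(Z')$ is the direct sum of the two images, and we may choose an integral basis of such circles.
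\end{proof}

The manifold $M_1$ has first Betti number 11, and we have not tried to minimize this number. By Proposition~\ref{prop:local}, however, our method cannot bring it down to zero. Question~\ref{q:freedman} restricted to $\Q$-homology spheres is not settled here. A counterexample in that class would need an obstruction which distinguishes $S^4$ from other homology 4-spheres, such as the one in \cite{McDonald}.


\end{document}
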